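\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\cal F}}

\begin{document}
\begin{titlepage}
\title{\bf PATH SEPARATION BY EVEN CYCLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Let $M(n,2k)$ be the largest number of Hamilton paths in $K_n$ such that the union of any two contains a cycle of length $2k$. We prove that $M(n,6)=n^{n/2+o(n)}$, and that $M(n,2k)\geq n^{n/2-o(n)}$ for every odd $k\geq 3$. For every fixed $k\geq 4$ we show that $\log M(n,2k)/(n\log n)$ differs from $1/2$ by at most $1/(2k+2)+o(1)$. The previous lower and upper bounds on this ratio tended to $0$ and $1$, respectively, as $k$ grows.
\end{abstract}
\end{titlepage}

\section{Introduction}

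We say that a cycle of length $\ell$ {\em separates} two Hamilton paths of $K_n$ if it is a subgraph of their union, and we write $M(n,\ell)$ for the size of a largest family of Hamilton paths that are pairwise separated in this way. Questions of this kind originate with K\"orner, Messuti and Simonyi \cite{KMS}. For odd $\ell$ the answer is at most exponential in $n$, and for triangles it is known exactly \cite{KS}. Even cycles behave differently, as shown by Cohen, Fachini and K\"orner.

\medskip
{\bf Theorem} \cite{CFK}
$$\lfloor n/2\rfloor!\leq M(n,4)\leq n^{3n/4+O(n/\log n)}.$$

\medskip
Harcos and Solt\'esz \cite{HS} closed the gap in the exponent by proving $M(n,4)=n^{n/2+o(n)}$. For no longer even cycle has the exponent been determined. The best lower bound we know of is
$$M(n,2k)\geq n^{n/k-o(n)},$$
see \cite{S}. Improving on \cite{S} and \cite{HS}, Byrne and Tait \cite{BT} obtained $M(n,2k)\leq n^{\beta n+o(n)}$ with $\beta=2/3$ for $k=3$, with $\beta=4/5$ for $k=4,5$, and with $\beta=1-2/(3k)$ in general. More recently Lindzey \cite{L} showed that a family of permutations whose pairwise quotients have an even cycle has at most $2^{n-1}$ members, thereby proving K\"orner's conjecture on reversing families. Together with the reduction to matchings in \cite{S}, this gives $\beta=1-1/k$ for even $k$. Thus for long cycles the exponent could have been almost anywhere between $0$ and $1$.

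We shall see that it is always close to $1/2$. Our main result, Theorem \ref{thm:main}, states that
$$M(n,6)=n^{n/2+o(n)},$$
and that for every fixed $k\geq 4$
$$n^{\left(\frac12-\alpha_k\right)n-o(n)}\leq M(n,2k)\leq n^{\left(\frac12+\frac1{2k+2}\right)n+o(n)},$$
where $\alpha_k=0$ for odd $k$ and $\alpha_k=1/(4k-6)$ for even $k$. Both bounds are improved for every $k\geq3$. For instance, the range of the exponent shrinks from $[1/4,3/4]$ to $[2/5,3/5]$ for cycles of length 8, and from $[1/5,4/5]$ to $[1/2,7/12]$ for cycles of length 10.

The upper bounds of \cite{S,HS,BT} rest on dense graphs without a cycle of length $2k$, and by the even cycle theorem such graphs cannot give an exponent below $1-1/k$. We return instead to the plan of \cite{CFK}: pass to a subfamily whose members share much of their structure, and then deal with alternating cycles separately. Here the shared structure will depend on the family. Alternating cycles will be excluded by Theorem \ref{thm:alt}, a general statement about spread distributions of graphs of bounded degree.

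\section{Interlaced pairs}

In the construction behind the bound $n^{n/k-o(n)}$, the objects being permuted are paths on $k-1$ vertices. We permute pairs of vertices instead, keeping the two members of a pair at a fixed distance. As in the construction for $k=2$ in \cite{HS}, the cycle is found at the first place where two paths differ.

\begin{thm}\label{thm:low}
For every fixed $k\geq 3$ we have
$$M(n,2k)\geq n^{n/2-O(n/\log n)}\quad\mbox{if $k$ is odd,}$$
$$M(n,2k)\geq n^{\frac{k-2}{2k-3}n-O(n/\log n)}\quad\mbox{if $k$ is even.}$$
\end{thm}

\proof
For odd $k$ put $g=k$, $h=2k$, and let $B$ consist of the even numbers in $[n-k]$. For even $k$ put $g=k-1$, $h=2k-3$, and
$$B=\{1+jh+i:\ 1\leq i\leq k-2,\ 0\leq j<\lfloor (n-1)/h\rfloor\}.$$
In both cases $B$ and $B+g$ are disjoint subsets of $\{2,\dots,n\}$. Consider the Hamilton paths $x_1,\dots,x_n$ such that
$$x_p\in B,\qquad x_p\equiv p \pmod h,\qquad x_{p+g}=x_p+g\qquad(p\in B),$$
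and $x_i=i$ in all other positions. Such a path is obtained by permuting each residue class of $B$. There are $k$ classes if $k$ is odd and $k-2$ if $k$ is even, each of size $n/h-O(1)$. Hence the family has the required cardinality.

Let $x$ and $y$ be two of its members, and let $p$ be the first position where they differ. Then $p\in B$, and the paths agree in every position outside $B$ that is smaller than $p+g$. In particular,
$$x_{p-1}=y_{p-1},\qquad x_{p+k-2}=y_{p+k-2},$$
and for odd $k$ also $x_{p+1}=y_{p+1}$. Further, $x_p=y_s$ for some $s\in B$ with $s\equiv p\pmod h$ and $s\geq p+h$. Consequently $x_{p+g}=y_{s+g}$.

If $x_{p+k-1}=y_{s+k-1}$, as is always the case for even $k$, then
$$y_{p-1},y_p,\dots,y_{p+k-2},\ y_{s+k-1},y_{s+k-2},\dots,y_s$$
is a cycle of length $2k$ in the union. Otherwise $k$ is odd, and we take
$$y_{p+1},\dots,y_{p+k-2},\ x_{p+k-1},\ y_{s+k},y_{s+k-1},\dots,y_s .$$
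Every vertex is congruent to its position modulo $2k$, so the only other vertex in this list that could equal $x_{p+k-1}$ is $y_{s+k-1}$. As these two differ, we again have a cycle of length $2k$.

\hfill$\Box$

\section{Spread matchings}

All random variables below take finitely many values, $H$ and $I$ denote entropy and mutual information, and logarithms are natural. As in \cite{ALWZ,FKNP}, a random set $S$ is {\em $r$--spread} if $\Pr(A\subseteq S)\leq r^{-|A|}$ for every set $A$. A random subset of an $r$--spread set is $r$--spread, however it is chosen. We begin with three standard facts. The third is the greedy decomposition used in \cite{GPW,KZ}.

\begin{lem}\label{lem:basic}
Let $V\subseteq S$ be random sets, $Z$ a random variable, and $\lambda,\kappa\geq1$.

{\rm (i)} If $S$ is $r$--spread, then $I(V;S)\geq \E|V|\log r$.

{\rm (ii)} $H(V|S)\leq \E|V|\log\lambda+\E|S|/\lambda$. In particular, $H(V|S)\leq\E|S|$.

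{\rm (iii)} There is a set $T\subseteq S$, determined by $(S,Z)$, such that $S\setminus T$ is $\kappa$--spread given any value of $(Z,T)$, and $H(T|Z)\leq \E|T|\log(e\kappa)$.
\end{lem}

\proof
Given $V=A$, the set $S$ is confined to an event of probability at most $r^{-|A|}$, whence (i). For (ii), compare the conditional law of $V$ with the distribution $\lambda^{-|V|}(1+1/\lambda)^{-|S|}$ on the subsets of $S$.

For (iii) fix $Z$ and remove the values of $S$ in steps $i=1,\dots,s$. Let $p_i$ be the probability of the values still present at step $i$. Conditionally on these, choose an inclusion--maximal set $T_i$ contained in $S$ with probability at least $\kappa^{-|T_i|}$ (the empty set has this property). Remove the values containing $T_i$, and put $T=T_i$ on them. The $T_i$ are distinct, and maximality gives the spread condition. With $w_i=p_i-p_{i+1}\geq\kappa^{-|T_i|}p_i$ we get
$$H(T)-\E|T|\log\kappa\leq\sum_i w_i\log\frac1{p_i}=\sum_{i<s}p_{i+1}\log\frac{p_i}{p_{i+1}}\leq\sum_{i<s}w_i\leq\E|T|,$$
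since only $T_s$ can be empty.

\hfill$\Box$

\medskip
In the rest of this section, matchings are taken in a complete bipartite graph with classes $X,Y$ and $n$ vertices in all. Fix an integer $q\geq3$ and put
$$\theta=\log(q/2),\qquad K=32q^2.$$
A {\em colouring} $c$ assigns an element $c_v\in\Z_q$ to each vertex. An edge $xy$ with $x\in X$, $y\in Y$ {\em fits} $c$ if $c_y-c_x\in\{0,1\}$, and a matching fits $c$ if all its edges do. Our aim is to make a spread matching nearly fit a uniformly random colouring while it remains almost as spread as before.

For a random colouring $c$ let $D(c|Z)=n\log q-H(c|Z)$. We use the same notation for the colours of some of the vertices, with $n$ replaced by their number. If the random matching $U$ always fits $c$, put
$$\Delta(U)=D(c|U)-\theta\,\E|U|.$$
This is nonnegative, and it vanishes when $c$ is uniform among the colourings that $U$ fits. The next lemma says that edges which cannot be guessed from the colouring leave little trace in its distribution.

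\begin{lem}\label{lem:erase}
Let $U\subseteq S$ be random matchings that always fit $c$, with $\E|S|\leq m$, and let $\kappa\geq1$. Suppose that, given any value of $(c,U)$, every edge belongs to $S\setminus U$ with probability at most $1/\kappa$. Then
$$\Delta(U)\leq K\big(\Delta(S)+I(c;U|S)+m/\sqrt\kappa\big).$$
\end{lem}

\proof
Suppose first that $U=\emptyset$, so that $\Delta(U)=D(c)$. For a vertex $v$ and $0<t<1$, let $R$ contain each vertex other than $v$ with probability $t$, independently of everything else. Let $R'$ be $R$ with the partner of $v$ in $S$, if there is one, removed. Conditioning on $c_R$ will mean conditioning on $R$ and on the colours of its vertices. Put
$$a_v=D(c_v|c_R),\qquad b_v=D(c_v|c_{R'},S),$$
$$d_v=D(c_v|c_R,S)-\theta t\Pr(S\mbox{ covers }v)\geq0 .$$
Revealing the colours at independent uniform times in $[0,1]$, we see from the chain rule that
\begin{equation}\label{eq:int}
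\int_0^1\sum_v a_v\,dt=D(c),\qquad \int_0^1\sum_v d_v\,dt=\Delta(S).
\end{equation}

{\em Comparing $b$ with $d$}

We claim that $\sum_v b_v\leq 8q^2\sum_v d_v$. Fix $S$. An uncovered vertex contributes equally to the two sums. For $xy\in S$, condition on $R\setminus\{x,y\}$ and its colours, and let $p$ be the resulting law of $(c_x,c_y)$ on the $2q$ admissible pairs. For this law put
$$\beta=D(c_x)+D(c_y),\qquad \gamma=2\log2-H(c_x|c_y)-H(c_y|c_x).$$
The contributions of $x$ and $y$ to the two sums are $\beta$ and $(1-t)\beta+t\gamma$, so it suffices to show $\beta\leq8q^2\gamma$.

Let $\xi=\max p-\min p$. The admissible pairs form a cycle, in which consecutive pairs share alternately their first and second coordinate. The variation of $p$ around this cycle is at least $2\xi$. Pinsker's inequality, applied to the two conditional entropies, therefore gives $\gamma\geq\xi^2$. On the other hand, $\beta+\gamma$ is twice the divergence of $p$ from the uniform law on the admissible pairs. Bounding divergence by $\chi^2$--distance, we get $\beta\leq4q\sum_i(p_i-1/(2q))^2\leq8q^2\xi^2$, as claimed.

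{\em Comparing $a$ with $b$}

Let $f(R,c)$ be $q$ times the conditional probability of the actual value of $c_v$ given $c_R$, and let $g=\log\frac{1+f}2$. By concavity, $\E g(R,c)\geq\frac12\E\log f(R,c)=a_v/2$. Since $(1+f)/(2q)$ is a probability distribution in the value of $c_v$, Gibbs' inequality gives $\E g(R',c)\leq b_v$. Also $|g|\leq|f-1|$, so by Pinsker's inequality $\E g(R,c)^2\leq q^2a_v/2$.

Put $p_{vw}=\Pr(vw\in S\mid c)$. Given $c$, the density of the law of $R'$ with respect to that of $R$ is
$$1+\sum_w p_{vw}\Big(\frac{{\bf 1}[w\notin R]}{1-t}-1\Big).$$
It has variance $\frac t{1-t}\sum_wp_{vw}^2$. Denote the expectation of this variance by $\chi_v$. By the Cauchy--Schwarz inequality,
$$a_v/2\leq b_v+\sqrt{\chi_vq^2a_v/2}\leq b_v+a_v/4+q^2\chi_v/2,$$
that is, $a_v\leq4b_v+2q^2\chi_v$. By hypothesis $\sum_v\chi_v\leq 2m/(\kappa(1-t))$.

{\em Conclusion}

For $t\leq1-1/\sqrt\kappa$ we have obtained $\sum a_v\leq K\sum d_v+4q^2m/\sqrt\kappa$. For larger $t$ we use $a_v\leq D(c_v|c_R,S)$, which gives $\sum a_v\leq\sum d_v+2\theta m$. By (\ref{eq:int}) this settles the case $U=\emptyset$.

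In general, let $c'$ list the colours of the vertices covered by $U$, and $c''$ the others. Applying the special case to $S\setminus U$, conditionally on $(U,c')$, we find
$$D(c''|c',U)\leq K\big(D(c''|c',U,S)-\theta\,\E|S\setminus U|+m/\sqrt\kappa\big).$$
Moreover,
$$0\leq D(c'|U)-\theta\,\E|U|\leq D(c'|U,S)-\theta\,\E|U|.$$
Add these inequalities and use $D(c|U,S)=D(c|S)+I(c;U|S)$.

\hfill$\Box$

\medskip
We also need to know that the colouring does not make a large part of the matching much easier to guess. A direct estimate would have to pay for specifying where this part lies. We avoid this cost by hiding the part inside a random submatching, chosen by an extremal principle.

\begin{lem}\label{lem:hide}
Let $S$ be an $r$--spread matching with $\E|S|\leq m$. Let $\lambda,\kappa\geq1$ satisfy
$$\sigma:=\log r-K\log(e\lambda)-\theta\geq(K+1)\log(e\kappa).$$
Then there is a conditional law, given $S$, of a set $V\subseteq S$ with $\E|V|\leq\E|S|/\lambda$ and with the following property. Suppose that $S$ always fits $c$, that $T\subseteq S$, and that $V$ is conditionally independent of $(c,T)$ given $S$. Then
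$$\Delta(V)+\sigma\,\E|T\setminus V|\leq I(T;S|c,V)+K\big(\Delta(S)+\E|T|+2m/\sqrt\kappa\big).$$
\end{lem}

\proof
By compactness we can choose the conditional law of $V\subseteq S$ so as to maximise
$$\Phi(V)=(\sigma+\theta)\E|V|+K\,H(V|S)-I(V;S).$$
Parts (i) and (ii) of Lemma \ref{lem:basic} give $0=\Phi(\emptyset)\leq\Phi(V)\leq K(\E|S|/\lambda-\E|V|)$, which is the bound on $\E|V|$.

Apply Lemma \ref{lem:basic}(iii) to $S\setminus(V\cup T)$ with $Z=(c,V,T)$, and call the resulting set $T'$. Put
$$W=V\cup T\cup T',\qquad j_0=\E|T\setminus V|,\qquad j'=\E|T'|,\qquad J=I(c;W|S).$$
Then $\E|W|=\E|V|+j_0+j'$. By averaging, $S\setminus W$ is $\kappa$--spread given $(c,W)$, so Lemma \ref{lem:erase} yields
\begin{equation}\label{eq:a}
\Delta(W)\leq K\big(\Delta(S)+J+m/\sqrt\kappa\big).
\end{equation}

The set $V$ can be recovered from $W$, $T$, $T'$ and $V\cap T$. As $H(V|S,c,T)=H(V|S)$, we get from Lemma \ref{lem:basic}(ii)
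\begin{align}
H(W|S)&\geq J+H(W|S,c,T)\nonumber\\
&\geq J+H(V|S)-H(T'|S)-H(V\cap T|T)\nonumber\\
&\geq J+H(V|S)-j'\log\kappa-m/\kappa-\E|T|.\label{eq:b}
\end{align}
Next, $I(W;S)\leq I(W;c)+I(W;S|c)$, while $I(V;S)=I(V;c)+I(V;S|c)$. Here
$$I(W;c)-I(V;c)=\Delta(W)-\Delta(V)+\theta(j_0+j'),$$
and, since $W$ is a function of $(V,T,T')$,
$$I(W;S|c)\leq I(V;S|c)+I(T;S|c,V)+H(T'|c,V,T).$$
Therefore
\begin{equation}\label{eq:c}
\begin{split}
I(W;S)-I(V;S)\leq{}&\Delta(W)-\Delta(V)+\theta(j_0+j')\\
&+I(T;S|c,V)+j'\log(e\kappa).
\end{split}
\end{equation}
Substitute (\ref{eq:a}), (\ref{eq:b}) and (\ref{eq:c}) in $\Phi(W)\leq\Phi(V)$. The terms $KJ$ cancel. What remains implies the asserted inequality with the additional term $j'(\sigma-(K+1)\log(e\kappa))\geq0$ on its left side.

\hfill$\Box$

\medskip
It is essential in the following lemma that $\eta$ does not depend on $\delta$.

\begin{lem}\label{lem:one}
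Fix $0<\varepsilon\leq1$ and $0<\delta\leq\varepsilon/2$, put $\eta=\varepsilon/(10K+10)$, and let $n$ be large enough. Every $r$--spread matching $S$ with $n^\varepsilon\leq r\leq n$ can be coupled with a uniformly random colouring $u$ so that

{\rm (i)} given any value of $u$, the matching $S$ is $rn^{-\delta}$--spread;

{\rm (ii)} the expected number of edges of $S$ that do not fit $u$ is at most $n^{-\eta}(\E|S|+1)$.
\end{lem}

\proof
Implied constants depend only on $q,\varepsilon,\delta$. Put
$$m=\E|S|+1,\quad \kappa=n^{5\eta},\quad \lambda=n^{\delta/(2K)},\quad \rho=2rn^{-\delta},\quad L=\lceil2K/\delta\rceil .$$
Then $\sigma=\log r-\frac\delta2\log n-O(1)$ satisfies the hypothesis of Lemma \ref{lem:hide}. Given $S$, let $c$ be uniform among the colourings that $S$ fits. Let $T$ be the set provided by Lemma \ref{lem:basic}(iii) for $Z=c$, with $\rho$ in the place of $\kappa$, and write $j=\E|T|$.

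{\em The set $T$ is small}

Use Lemma \ref{lem:hide} repeatedly to define $S=V_0\supseteq V_1\supseteq\dots\supseteq V_L$, drawing $V_{i+1}$ from $V_i$ with fresh randomness. Then $\E|V_L|\leq m/n$. We have $\Delta(V_0)=0$, so the lemma, with the empty set in the role of $T$, shows by induction that $\Delta(V_i)=O(m/\sqrt\kappa)$ for all $i\leq L$.

Put $T_i=T\cap V_i$. By conditional independence and $H(T_{i+1}|T_i)\leq j$,
\begin{align*}
I(T_i;V_i|c)&=I(T_i;V_{i+1}|c)+I(T_i;V_i|c,V_{i+1})\\
&\geq I(T_{i+1};V_{i+1}|c)+\sigma\,\E|T_i\setminus T_{i+1}|-O(j+m/\sqrt\kappa),
\end{align*}
where we applied Lemma \ref{lem:hide} to $T_i\subseteq V_i$. Summing over $i$, we obtain
$$j\log(e\rho)\geq H(T|c)\geq\sigma(j-m/n)-O(j+m/\sqrt\kappa).$$
Since $\sigma-\log(e\rho)=\frac\delta2\log n-O(1)$ and $\sigma\leq\log n$, it follows that $j=O(m/\sqrt\kappa)$.

Now $D(c)\leq D(c|V_L)=O(m/\sqrt\kappa)$. Lemma \ref{lem:basic}(ii), applied inside the set of all edges with parameter $n^3$, gives $H(T)\leq3j\log n+1/n$. Hence
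\begin{equation}\label{eq:d}
D(c|T)\leq D(c)+H(T)=O(m\log n/\sqrt\kappa).
\end{equation}

{\em The coupling}

We use a coupling of Marton \cite{M}. Order the vertices. Let $p_v$ be the law of $c_v$ given $T$ and the colours of the earlier vertices. Using fresh randomness, draw $u_v$ from $c_v$ according to a maximal coupling of $p_v$ with the uniform law. Then $u$ is uniform and independent of $T$, and it is conditionally independent of $S$ given $(c,T)$. Further,
$$z_v:=\Pr(u_v\neq c_v\mid c,T)=\Big(1-\frac1{q\,p_v(c_v)}\Big)_+ .$$
The inequality $x(1-1/x)_+^2\leq2(x\log x-x+1)$ and the chain rule give $\E\sum_vz_v^2\leq2D(c|T)$.

An edge of $S$ that does not fit $u$ has an endpoint where $u$ and $c$ differ. By the Cauchy--Schwarz inequality, the expected number of such edges is at most
$$\E\sum_v z_v\Pr(S\mbox{ covers }v\mid c,T)\leq2\sqrt{mD(c|T)}.$$
By (\ref{eq:d}) this is at most $m\kappa^{-1/5}=mn^{-\eta}$ for large $n$, which proves (ii).

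Finally, $T$ is $r$--spread and independent of $u$, while $S\setminus T$ is $\rho$--spread given $(c,T,u)$. Summing over the possible values of $A\cap T$, we get
$$\Pr(A\subseteq S\mid u)\leq(1/r+1/\rho)^{|A|}\leq(2/\rho)^{|A|},$$
which is (i).

\hfill$\Box$

\section{Alternating cycles}

We now iterate Lemma \ref{lem:one} on the edges left over, in the manner of \cite{ALWZ,FKNP}. In those papers the host set contains its elements independently and the number of rounds is logarithmic. Our hosts are defined by vertex colourings, and the number of rounds is bounded.

\begin{lem}\label{lem:cover}
For every $q\geq3$ and $0<\varepsilon\leq1$ there is an integer $t$ such that the following holds for every fixed $N$. Let $S$ be an $n^\varepsilon$--spread matching, and let $u_{ij}$, $i\in[t]$, $j\in[N]$, be independent uniform colourings. With probability $1-o(1)$, uniformly in the law of $S$, some possible value of $S$ has the property that each of its edges fits all of $u_{i1},\dots,u_{iN}$ for at least one $i$.
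\end{lem}

\proof
Let $\eta$ be the constant of Lemma \ref{lem:one} for $\varepsilon/2$, and put $t=\lceil2/\eta\rceil$ and $\delta=\varepsilon/(2tN)$. We couple $S$ with the colourings one at a time, in lexicographic order. Let $F_0=S$, and let $F_i$ consist of the edges of $F_{i-1}$ that fail to fit at least one of $u_{i1},\dots,u_{iN}$.

To define $u_{ij}$, condition on all earlier colourings, apply Lemma \ref{lem:one} to $F_{i-1}$, and draw $u_{ij}$ from $F_{i-1}$ accordingly. Each step costs a factor $n^\delta$ in the spread, which thus never falls below $n^{\varepsilon/2}$. Each colouring is uniform given the earlier ones, so they have the right joint law. Moreover,
$$\E|F_i|\leq Nn^{-\eta}(\E|F_{i-1}|+1).$$
As $|F_0|\leq n$, we conclude that $\E|F_t|=o(1)$.

\hfill$\Box$

\medskip
An {\em alternating closed walk} of two graphs is a closed walk of positive even length whose edges belong to the two graphs in turn. In particular, a common edge gives one of length two.

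\begin{thm}\label{thm:alt}
Fix $0<\varepsilon\leq1$ and positive integers $d,k$, and let $n$ be large enough. Suppose that $G$ and $G'$ are random graphs on $[n]$, always of maximum degree at most $d$, whose edge sets are $n^\varepsilon$--spread. Then some possible value of $G$ and some possible value of $G'$ have no alternating closed walk of length at most $2k$.
\end{thm}

\proof
Since a closed walk can be repeated, it suffices to exclude the length $2\ell$, where $\ell=k!$. Put $q=2\ell+2$.

For every possible value of $G$, fix a labelling of its edges by $[2d]$ in which adjacent edges have different labels. Let $X$ and $Y$ be two copies of $[n]\times[2d]$. An edge $vw$ with label $h$ gives rise to two edges between them: one from $(v,h)\in X$ to $(w,h)\in Y$, and one from $(w,h)\in X$ to $(v,h)\in Y$. This turns $G$ into an $n^{\varepsilon/2}$--spread matching $S$ on $4dn$ vertices. In the same way $G'$ becomes $S'$. Let $t$ be given by Lemma \ref{lem:cover} for $q$ and $\varepsilon/3$.

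A {\em type} is a sequence $\tau=((h_1,i_1),\dots,(h_{2\ell},i_{2\ell}))$ of elements of $[2d]\times[t]$. For all types take independent uniform maps $g_{\tau,0},\dots,g_{\tau,2\ell-1}:[n]\to\Z_q$, and put $g_{\tau,2\ell}=g_{\tau,0}-1$. For $s\in[2\ell]$ define a colouring $u_{\tau,s}$ of $X\cup Y$ as follows. The vertex $(v,h_s)\in X$ gets the colour $g_{\tau,s-1}(v)$, the vertex $(v,h_s)\in Y$ gets $g_{\tau,s}(v)$, and all other vertices get fresh independent uniform colours. We assign $u_{\tau,s}$ to {\em round} $i_s$.

The colourings with $s$ odd are independent and uniform, because they use disjoint pairs of maps. Every round receives the same bounded number of them. The same is true for $s$ even. Apply Lemma \ref{lem:cover} to $S$ with the odd colourings, and to $S'$ with the even ones. Both conclusions hold with probability $1-o(1)$, so there is an outcome for which they hold together. We obtain values of $G$ and $G'$ such that each edge of $S$ fits all odd colourings of some round, and each edge of $S'$ fits all even colourings of some round.

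Suppose that $v_0,v_1,\dots,v_{2\ell}=v_0$ is an alternating closed walk starting with an edge of $G$. Let $h_s$ be the label of its $s$--th edge, and let $i_s$ be a round that serves the edge from $(v_{s-1},h_s)\in X$ to $(v_s,h_s)\in Y$. For the resulting type $\tau$ we have
$$g_{\tau,s}(v_s)-g_{\tau,s-1}(v_{s-1})\in\{0,1\}\qquad(s=1,\dots,2\ell).$$
These differences add up to $-1$, which is impossible modulo $2\ell+2$.

\hfill$\Box$

\section{Arbitrary even cycles}

Fix $k\geq3$ and orient every Hamilton path. A {\em pattern} is a partition of the vertices into classes, together with a prescribed signed distance for any two vertices of the same class. A class is {\em proper} if it has at least two vertices. On a path, the {\em span} of a proper class is the subpath from its first to its last vertex, and a {\em gap} is the subpath between two successive vertices of the class.

A path {\em respects} the pattern if it realises the prescribed distances, all gaps have length less than $k$, and the spans are pairwise vertex--disjoint. In this case every interior vertex of a gap forms a class by itself. For such a path $P$, let $G_P$ be the graph joining two vertices if they lie in different classes and their distance on $P$ is at most $k$. Its maximum degree is at most $2k$.

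Patterns will play the role of the filter sets of \cite{CFK}, from where we also take the device of fixing the residues of positions.

\begin{lem}\label{lem:filter}
Let $P$ and $Q$ respect the same pattern, and let each vertex have the same position modulo $2k+1$ on both. If $G_P$ and $G_Q$ have no alternating closed walk of length at most $2k$, then $P\cup Q$ has no cycle of length $2k$.
\end{lem}

\proof
Suppose that $C$ is such a cycle. Each of its edges changes the residue of the position by $\pm1$, and these $2k$ changes must add up to zero as integers. So the residues lift to an integer {\em height} on the vertices of $C$, changing by $\pm1$ along each edge. Any two heights differ by at most $k$.

Partition the vertices of $C$ into {\em $P$--lines} according to the value of their position on $P$ minus their height, and likewise into {\em $Q$--lines}. An edge of $C$ belonging to $P$ stays within a $P$--line. The vertices of a $P$--line have distinct heights and are within distance $k$ on $P$. Two of them share a $Q$--line if and only if they are in the same class: one direction is the definition of a pattern, and the other holds because $G_P$ and $G_Q$ have no common edge. The same statements hold with $P$ and $Q$ exchanged.

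Form a bipartite graph $\Gamma$ by joining each $P$--line to the $Q$--lines it meets. A cycle in $\Gamma$ would give an alternating closed walk of length at most $2k$, by choosing a vertex from each intersection. Thus $\Gamma$ is a forest. This has the following consequence.

\medskip
$(*)$ {\em If a subpath of $C$ meets a $P$--line $\Lambda$ exactly in its two ends, and is not a single edge of $P$, then its ends are in the same class.}

\medskip
Indeed, the subpath provides a walk in $\Gamma-\Lambda$ between the $Q$--lines of its ends. Both are adjacent to $\Lambda$, so they coincide.

Consider an edge $uv$ of $C$ between different classes, say an edge of $P$ in the $P$--line $\Lambda$. Follow the rest of $C$ from $u$ to $v$ and list the vertices of $\Lambda$ visited. Some two successive vertices in the list lie on opposite sides of the edge $uv$ on $P$. By $(*)$ they are in the same class, so $uv$ lies in a gap of this class on $P$. If $w\in\Lambda$ is an interior vertex of this gap, then $w$ forms a class by itself, and by $(*)$ both edges of $C$ at $w$ belong to $P$. It follows that $C$ contains the entire gap.

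An edge of $C$ inside a class is itself a gap. Hence $C$ is a concatenation of gaps of $P$ and $Q$, necessarily all of the same class. Gaps join successive vertices of this class, which is ordered in the same way on both paths. So $C$ consists of just two gaps, and its length is at most $2(k-1)$, a contradiction.

\hfill$\Box$

\begin{thm}\label{thm:main}
We have
$$M(n,6)=n^{n/2+o(n)}.$$
For every fixed $k\geq4$ we have
$$n^{\left(\frac12-\alpha_k\right)n-o(n)}\leq M(n,2k)\leq n^{\left(\frac12+\frac1{2k+2}\right)n+o(n)},$$
where $\alpha_k=0$ if $k$ is odd and $\alpha_k=\frac1{4k-6}$ if $k$ is even.
\end{thm}

\proof
The lower bounds are those of Theorem \ref{thm:low}. For the upper bounds, fix $0<\varepsilon\leq1$ and let $\F$ be a family of Hamilton paths pairwise separated by cycles of length $2k$. At the cost of a factor $(2k+1)^n$, pass to a subfamily in which the position of each vertex is fixed modulo $2k+1$. We shall shrink this subfamily further while enlarging the classes of a pattern respected by all its members. Initially all classes are single vertices.

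{\em Joining two vertices}

Let $P$ respect the current pattern, and let $uv\in G_P$ with $u$ preceding $v$. Unite the classes of $u$ and $v$, together with all proper classes whose span meets the subpath from $u$ to $v$. The span of the new class is disjoint from the other spans. Each of its gaps lies in an old gap or in the subpath from $u$ to $v$. So a gap of length $k$ can only be this subpath itself, and if this happens we also add the successor of $u$, which formed a class by itself. Taking the distances from $P$, we get a new pattern that $P$ respects. We call this operation a {\em join}. Its {\em cost} $s$ is the number of classes absorbed besides those of $u$ and $v$.

Every absorbed class has a vertex within distance $k$ of $u$. Hence $s\leq 2k$, and for a given old pattern, pair $\{u,v\}$ and cost $s$, there are only $O(n^s)$ possible new patterns. Thus, if $uv\in G_P$ for all members $P$ of the subfamily, then for some $s$ a proportion $\Omega(n^{-s})$ of them lead to one and the same new pattern at cost $s$. We keep only these.

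{\em Shrinking the family}

Let $P$ be uniform in the current subfamily. If $G_P$ is not $n^\varepsilon$--spread, there is a nonempty set $A$ of pairs contained in $G_P$ for a proportion at least $n^{-\varepsilon|A|}$ of the members. Keep these members, and join the pairs of $A$ one after the other, skipping those that already lie in one class. Repeat this as long as possible.

When the process stops, $G_P$ is $n^\varepsilon$--spread. Theorem \ref{thm:alt} provides members $P,Q$ such that $G_P$ and $G_Q$ have no alternating closed walk of length at most $2k$. By Lemma \ref{lem:filter} they are not separated, so $P=Q$. Then $G_P$ has no edges, there is only one class, and $P$ is the only member left.

The sets $A$ are disjoint and consist of pairs within distance $k$ on $P$, so their total size is at most $kn$. Let $a$ be the number of joins and $b$ their total cost. Since a join of cost $s$ reduces the number of classes by $s+1$, we have
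\begin{equation}\label{eq:count}
|\F|\leq e^{O(n)}n^{\varepsilon kn+b},\qquad a+b\leq n .
\end{equation}
It remains to bound $b$. From now on we identify the vertices with their positions on the surviving path.

{\em General $k$}

Let $\phi$ be the number of proper classes. In a join, let $i$ be the number of proper classes containing $u$ or $v$. Let $\omega=1$ if the vertex $u+1$ had to be added to break a gap of length $k$, and $\omega=0$ otherwise. The cost of the join plus the change in $\phi$ equals $1-i+\omega$.

This is at most $1$, except when $i=0$ and $\omega=1$, in which case it is $2$. In this exceptional case no span met $\{u,\dots,u+k\}$ before the join, and afterwards these $k+1$ vertices lie in a span. The union of the spans only grows, so there are at most $n/(k+1)$ exceptional joins. As $\phi$ starts at $0$ and is nonnegative, $b\leq a+n/(k+1)$. By (\ref{eq:count}),
$$b\leq\frac n2+\frac n{2k+2}.$$

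{\em Cycles of length six}

Let $k=3$, so that all gaps have length $1$ or $2$. Call a proper class {\em open} if its first gap has length $2$, and let $\phi$ now count the open classes. We claim that the cost $s$ of any join plus the change in $\phi$ is at most $1$. Denote the new class by $U$. If $U$ is open and begins at the first vertex of an old proper class, then that class was open too. Also, every class counted in $s$ has a vertex strictly between $u$ and $v$, so $s\leq2$.

If $s=0$, the claim is clear, as only one class is created.

Let $s=1$. We must show that if $U$ is open, then so was one of the old classes in it. By the above we may assume that $U$ begins at $u$, and $u+1\notin U$. The class counted in $s$ is then proper and contains $u+2$, and $v=u+3$. It begins at $u+2$ and avoids $u+3$, so it was open.

Let $s=2$. Then $v=u+3$, and $u+1$ and $u+2$ lie in two different proper classes, both avoiding $u$ and $v$. Their spans being disjoint, the first of them ends with $u-1,u+1$, and the second begins with $u+2,u+4$. The second was therefore open. Moreover $U$ begins where the first one does, so $\phi$ decreases by at least $1$.

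The claim gives $b\leq a$, and hence $b\leq n/2$. Since $\varepsilon$ was arbitrary, both upper bounds follow from (\ref{eq:count}).

\hfill$\Box$

\medskip
We have not been able to decide whether $M(n,2k)=n^{n/2+o(n)}$ for every $k$. For odd $k\geq5$ only the upper bound is missing, and the whole excess $1/(2k+2)$ comes from the exceptional joins. For even $k\geq4$ both bounds are open. Our method also leaves untouched the exponential factor between the two bounds on $M(n,4)$ in \cite{HS}.

\end{document}
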